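\documentclass[10pt,a4paper]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\eps}{\varepsilon}
\newcommand{\Om}{\Omega}
\newcommand{\del}{\partial}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\mean}[1]{\langle #1\rangle}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{\sc A Short Proof of Norm-Resolvent Convergence\\ in Perforated Domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Cherednichenko, Dondl and R\"osler showed that the Laplacian in a domain with many small spherical holes, under Dirichlet, Neumann or complex Robin conditions, converges in the norm-resolvent sense to $-\Delta+\mu_\iota$ with a constant $\mu_\iota$. We derive their theorem from one integral identity and the Poincar\'e inequality. The same computation covers the three boundary conditions, all dimensions $d\ge2$, and bounded as well as unbounded domains. It also gives a rate of convergence.
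\end{abstract}

\section{Introduction}\label{intro}

Let $d\ge 2$, and let $\Om\subset\R^d$ be an open set with $C^2$ boundary which is either bounded or invariant under translations by $\Z^d$. Fix $\alpha\in\mathbb C\setminus\{0\}$ with $\re\alpha\ge0$. The label $\iota\in\{{\rm D},{\rm N},\alpha\}$ selects a boundary condition and a radius,
\begin{equation}\label{radius}
a_\eps^{\rm D}=\begin{cases}\eps^{d/(d-2)},&d\ge3,\\ {\rm e}^{-1/\eps^2},&d=2,\end{cases}
\qquad a_\eps^{\rm N}=o(\eps),\qquad a_\eps^\alpha=\eps^{d/(d-1)}.
\end{equation}
The perforated domain $\Om_\eps$ is obtained by removing from $\Om$ the closed balls of radius $a^\iota_\eps$ with centres in
\[
L_\eps:=\{i\in2\eps\Z^d\cap\Om:\ \dist(i,\del\Om)>\eps\}.
\]
We are concerned with the equation $(-\Delta+1)u=f$ in $\Om_\eps$ under one of the conditions
\begin{align}
u&=0\quad\text{on }\del\Om_\eps,\tag{Dir}\label{Dir}\\
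\del_\nu u&=0\quad\text{on }\del\Om_\eps,\tag{Neu}\label{Neu}\\
\del_\nu u+\alpha u&=0\quad\text{on }\del\Om_\eps,\tag{Rob}\label{Rob}
\end{align}
where $\nu$ is the outward normal. For fixed $f$, the limit $\eps\to0$ is a classical subject of homogenisation theory \cite{MK,RT,CM,Kaizu}. The limit equation is $(-\Delta+1+\mu_\iota)u=f$ in $\Om$, where, with $S_d$ the area of the unit sphere in $\R^d$,
\begin{equation}\label{mu}
\mu_\iota=\frac{S_d}{2^d}\,\kappa_\iota,\qquad
\kappa_{\rm D}=\begin{cases}d-2,&d\ge3,\\ 1,&d=2,\end{cases}\qquad \kappa_{\rm N}=0,\qquad\kappa_\alpha=\alpha .
\end{equation}

Cherednichenko, Dondl \& R\"osler \cite[Theorem 3.1]{CDR} proved that the convergence is uniform over $\|f\|_{L^2}\le1$. They combine the classical results with compactness, exponential decay of solutions and a decomposition of $f$ over unit cubes. Quantitative proofs followed. Khrabustovskyi \& Post \cite{KPo} treated Dirichlet holes, Ann\'e \& Post \cite{AP} Neumann holes, and Khrabustovskyi \& Plum \cite{KPl} Robin holes with a real coefficient and a Dirichlet condition on $\del\Om$. These three papers verify the hypotheses of an abstract scheme of Post \cite{Post}, through local estimates that depend on the boundary condition and on the dimension. Borisov \cite{Bor1} obtained estimates for non-periodic holes of general shape, by analysing exterior problems attached to each hole.

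Our purpose is to give a short direct proof of the full theorem of \cite{CDR}. Let $u$ solve the perforated problem and $v$ the limit problem, with unrelated right-hand sides. We write down a small radial function $\theta$ around each hole such that $1-\theta$ satisfies the boundary condition on the hole. Then we test
\[
\text{the equation for $u$ with }(1-\theta)v,\qquad\text{the equation for $v$ with }(1+\theta)u,
\]
and subtract. Because of the opposite signs, the terms containing $\nabla\theta$ add up to $\nabla\theta\cdot\nabla(uv)$. Green's formula turns this into a bounded potential whose cell average is close to $\mu_\iota$, and cancels the integral over the boundary of the holes. Thus $\nabla\theta$, which is not small in the Dirichlet case, is never estimated. All that remains is to control bounded functions with small averages, and the Poincar\'e inequality does this. We need no homogenisation theorem, no compactness or decay argument, no Sobolev or Hardy inequality, and no $\eps$-uniform trace estimate on the holes.

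Several ingredients are borrowed. The multiplier $1-\theta$ is an oscillating test function in the sense of Tartar, as used in \cite{CM,Kaizu}. Our $\theta$ combines the harmonic and the quadratic radial functions of \cite{CM}, and similar correctors appear in \cite{Jing,KPl}. Comparing two weak formulations by maps between the form domains, with $H^2$ regularity used only for the limit problem, is the idea of \cite{Post,KPo,KPl}, the works closest to ours. Potentials are controlled through their cell averages in \cite{Bor1,Bor2}. The simplification comes from the second multiplier $1+\theta$, which we have not seen used for this problem.

Section \ref{setting} fixes the notation and collects standard facts, and Section \ref{results} states the theorem. Its proof occupies Sections \ref{corrector} and \ref{comparison}. Section \ref{conclusion} comments on the scope of the method.

\section{Geometric setting and standard results}\label{setting}

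We fix $\iota$, mostly omit it from the notation, and write $a=a_\eps^\iota$. Throughout, $\eps$ is sufficiently small; in particular $2a<\eps<1$. Constants $C$ depend only on $d$, $\Om$ and $\alpha$. For $i\in L_\eps$ put $T_i:=\overline{B_a(i)}$ and $B_i:=B_\eps(i)$. The balls $B_i$ are disjoint and their closures lie in $\Om$. Set
\[
T:=\bigcup_{i\in L_\eps}T_i,\qquad R:=\bigcup_{i\in L_\eps}(B_i\setminus T_i),\qquad\Om_\eps=\Om\setminus T .
\]
The \emph{cells} are the cubes $P_i:=i+[-\eps,\eps]^d$, $i\in2\eps\Z^d$. Note that $P_i\subset\Om$ implies $i\in L_\eps$. We write $\chi_K$ for the indicator function of $K$, $\mean{\phi}_K$ for the mean of $\phi$ over $K$, and $\|\cdot\|$ for the norm of $L^2(\Om)$. Let $J_\eps:L^2(\Om_\eps)\to L^2(\Om)$ be extension by zero and $I_\eps:L^2(\Om)\to L^2(\Om_\eps)$ restriction.

As in \cite{CDR}, $A_\eps^\iota$ is the operator $-\Delta+1$ in $L^2(\Om_\eps)$ on the $H^2$ functions satisfying \eqref{Dir}, \eqref{Neu} or \eqref{Rob}, and $A^\iota$ is the operator $-\Delta+1+\mu_\iota$ in $L^2(\Om)$ on the $H^2$ functions satisfying the same condition on $\del\Om$. By the Lax--Milgram theorem and elliptic regularity \cite[Ch.~2]{Gri}, both are invertible, and
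\begin{equation}\label{H2}
\|A^{-1}g\|_{H^2(\Om)}\le C\|g\|\qquad\forall g\in L^2(\Om).
\end{equation}
This estimate does not involve $\eps$. For periodic $\Om$ it follows by summing the local estimates, since $\del\Om$ is covered by the integer translates of finitely many charts.

Put $\beta:=\alpha$ in the Robin case and $\beta:=0$ otherwise. For an open set $G$, let $V(G):=H_0^1(G)$ in the Dirichlet case and $V(G):=H^1(G)$ otherwise. The functions $u=A_\eps^{-1}I_\eps f$ and $v=A^{-1}g$ satisfy
\begin{align}
\int_{\Om_\eps}f\phi&=\int_{\Om_\eps}\bigl(\nabla u\cdot\nabla\phi+u\phi\bigr)+\beta\int_{\del\Om_\eps}u\phi&&\forall\phi\in V(\Om_\eps),\label{weaku}\\
\int_{\Om}g\psi&=\int_{\Om}\bigl(\nabla v\cdot\nabla\psi+(1+\mu)v\psi\bigr)+\beta\int_{\del\Om}v\psi&&\forall\psi\in V(\Om).\label{weakv}
\end{align}
We use no complex conjugates here, so the forms are symmetric even for complex $\alpha$. In particular,
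\begin{equation}\label{sym}
\int_\Om(A^{-1}f)\,g=\int_\Om f\,(A^{-1}g)\qquad\forall f,g\in L^2(\Om).
\end{equation}
Taking $\phi=\overline u$ in \eqref{weaku} and using $\re\beta\ge0$ gives
\begin{equation}\label{energy}
\|u\|_{H^1(\Om_\eps)}\le\|f\|.
\end{equation}

For $K=B_i$ or $K=P_i$ and $p\in\{1,2\}$ we have the Poincar\'e inequality
\begin{equation}\label{poincare}
\|\phi-\mean{\phi}_K\|_{L^p(K)}\le C\eps\|\nabla\phi\|_{L^p(K)}\qquad\forall\phi\in W^{1,p}(K).
\end{equation}
Two further facts are well known (for the first, {\it cf.} \cite{RT}). We include their proofs.

\begin{lemma}\label{standard}
{\rm(i)} Every $u\in V(\Om_\eps)$ has an extension in $V(\Om)$ of $H^1$ norm at most $C\|u\|_{H^1(\Om_\eps)}$. In the Dirichlet case it is the extension by zero.

{\rm(ii)} Let $\Sigma_t:=\{x\in\Om:\dist(x,\del\Om)\le t\}$. For small $t>0$ and all $F\in W^{1,1}(\Om)$ one has $\int_{\Sigma_t}|F|\le Ct\|F\|_{W^{1,1}(\Om)}$.
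\end{lemma}

\begin{proof}
(i) The Dirichlet case is clear. Otherwise, let $Y:=\{1<|y|<2\}$ and fix a bounded extension operator $E:H^1(Y)\to H^1(B_2(0))$. By the Poincar\'e inequality on $Y$, the extension $\mean{u}_Y+E(u-\mean{u}_Y)$ has gradient bounded in $L^2$ by $C\|\nabla u\|_{L^2(Y)}$, and is itself bounded in $L^2$ by $C\|u\|_{H^1(Y)}$. Both bounds survive scaling by the factor $a\le1$. Apply this to the disjoint annuli $i+aY$ and sum over $i\in L_\eps$.

(ii) Cover $\Sigma_t$ by boundary charts of bounded overlap and uniform size. In each of them, $\Om$ contains the vertical segments of a fixed length $r$ standing on a Lipschitz graph, and $\Sigma_t$ meets such a segment in a set of length at most $Ct$. On almost every segment, $\sup|F|\le\int(r^{-1}|F|+|\nabla F|)$. Integrate over the base and sum over the charts.
\end{proof}

\section{Main results}\label{results}

Put $\delta_\eps:=\eps+(a_\eps^\iota/\eps)^{d/2}$. By \eqref{radius}, $\delta_\eps\to0$ in all three cases.

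\begin{theorem}\label{mainth}
Let $\iota\in\{{\rm D},{\rm N},\alpha\}$. For all sufficiently small $\eps$,
\begin{equation}\label{rate}
\bigl\|J_\eps(A_\eps^\iota)^{-1}I_\eps-(A^\iota)^{-1}\bigr\|_{\mathcal L(L^2(\Om))}\le C\delta_\eps .
\end{equation}
In particular,
\begin{equation}\label{CDRthm}
\bigl\|J_\eps(A_\eps^\iota)^{-1}-(A^\iota)^{-1}J_\eps\bigr\|_{\mathcal L(L^2(\Om_\eps),\,L^2(\Om))}\le C\delta_\eps\to0\qquad(\eps\to0).
\end{equation}
\end{theorem}

The convergence \eqref{CDRthm} is the main theorem of \cite{CDR}. It follows from \eqref{rate} on composing with the isometry $J_\eps$ from the right, because $I_\eps J_\eps=\mathrm{id}$. As in \cite{CDR,KPo}, there is a consequence for the spectra.

\begin{corollary}
In the selfadjoint cases, the spectra of $(A_\eps^\iota)^{-1}$ and $(A^\iota)^{-1}$ are at Hausdorff distance at most $C\delta_\eps$.
\end{corollary}

\begin{proof}
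The operator $J_\eps A_\eps^{-1}I_\eps=A_\eps^{-1}\oplus0$ has the same spectrum as $A_\eps^{-1}$, since $A_\eps$ is unbounded. The Hausdorff distance between the spectra of two bounded selfadjoint operators is at most the norm of their difference.
\end{proof}

\begin{remark}
In the Dirichlet case $\delta_\eps\le2\eps$, the order which appears in \cite[Theorem 2.1]{Bor1}. In the Robin case $\delta_\eps\le2(a/\eps)^{d/2}=2\eps^{d/(2d-2)}$, and this order is optimal in \eqref{rate}. To see this, fix $v\in C_0^\infty(\Om)$ equal to $1$ on some ball and take $f=Av$. Since $J_\eps A_\eps^{-1}I_\eps f$ vanishes on $T$, the left-hand side of \eqref{rate} is at least $\|v\|_{L^2(T)}/\|f\|\ge c\,(a/\eps)^{d/2}$ with $c>0$ independent of $\eps$.
\end{remark}

\section{The corrector}\label{corrector}

Define
\[
\gamma(r):=\int_{\max\{r,a\}}^\eps\bigl(\eps^ds^{1-d}-s\bigr)\,ds\quad(0\le r\le\eps),\qquad
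\theta(x):=\begin{cases}k\,\gamma(|x-i|),&x\in B_i,\ i\in L_\eps,\\ 0,&\text{elsewhere},\end{cases}
\]
where $k$ is given in the three cases by
\begin{equation}\label{k}
k_{\rm D}:=\frac1{\gamma(a)},\qquad k_{\rm N}:=0,\qquad k_\alpha:=\frac{\alpha}{1-a+\alpha\gamma(a)} .
\end{equation}
The function $\theta$ is Lipschitz, vanishes on $\del\Om$ and is constant on $T$. In the Dirichlet case $\theta=1$ on $T$.

\begin{lemma}\label{theta}
{\rm(i)} Let $F\in W^{1,1}(\Om)$, with $F=0$ on $T$ in the Dirichlet case. Then
\[
\int_\Om\nabla\theta\cdot\nabla F-\beta\int_{\del T}(1-\theta)F=-dk\int_RF .
\]
{\rm(ii)} One has $|k-\kappa_\iota|\le C\eps$, $|\theta|\le C$, and $\mean{|\theta|}_{B_i}\le C\eps^2$ for all $i\in L_\eps$.
\end{lemma}

\begin{proof}
(i) For $a<r<\eps$ we have $r^{d-1}\gamma'(r)=r^d-\eps^d$. Hence $\Delta\theta=dk$ in $R$, and $\nabla\theta=0$ on $\del B_i$. Green's formula on the annuli $B_i\setminus T_i$ gives
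\[
\int_\Om\nabla\theta\cdot\nabla F=-dk\int_RF+\int_{\del T}F\,\del_\nu\theta ,
\]
with $\nu$ pointing into the holes. In the Dirichlet and Neumann cases the last integral and $\beta$ both vanish. In the Robin case $\eps^da^{1-d}=1$, so on $\del T$ we get from \eqref{k}
\[
\del_\nu\theta=-k\gamma'(a)=k(1-a)=\alpha\bigl(1-k\gamma(a)\bigr)=\beta(1-\theta).
\]

(ii) In the Neumann case there is nothing to prove. In the Dirichlet case, direct integration gives $\gamma(a)=(d-2)^{-1}+O(\eps^2)$ for $d\ge3$ and $\gamma(a)=1+O(\eps^2|\log\eps|)$ for $d=2$. In the Robin case $0\le\gamma(a)\le\eps\cdot\eps^da^{1-d}=\eps$. This proves the bound on $k-\kappa_\iota$, and also $|\theta|\le|k|\gamma(a)\le C$. Finally, by Fubini's theorem,
\[
\mean{|\theta|}_{B_i}\le|k|\int_0^\eps\frac{|B_s(0)|}{|B_\eps(0)|}\,\eps^ds^{1-d}\,ds=\frac{|k|\,\eps^2}2.\qedhere
\]
\end{proof}

Every error term in the proof of the theorem will be controlled by one of the bounded functions
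\[
\rho:=|\theta|+\chi_T,\qquad h:=\mu-dk\,\chi_R .
\]

\begin{lemma}\label{small}
For all $\phi\in H^1(\Om)$ and $F\in W^{1,1}(\Om)$,
\[
\|\rho\phi\|\le C\delta_\eps\|\phi\|_{H^1(\Om)},\qquad\biggl|\int_\Om hF\biggr|\le C\delta_\eps\|F\|_{W^{1,1}(\Om)}.
\]
\end{lemma}

\begin{proof}
By Lemma \ref{theta}(ii), $\rho\le C$ and $\mean{\rho^2}_{B_i}\le C\bigl(\eps^2+(a/\eps)^d\bigr)\le C\delta_\eps^2$. Subtracting the mean of $\phi$ and using \eqref{poincare}, we find
\[
\|\rho\phi\|_{L^2(B_i)}\le C\|\phi-\mean{\phi}_{B_i}\|_{L^2(B_i)}+\mean{\rho^2}_{B_i}^{1/2}\|\phi\|_{L^2(B_i)}\le C\delta_\eps\|\phi\|_{H^1(B_i)}.
\]
Since $\rho$ vanishes outside the balls $B_i$, squaring and summing gives the first bound.

On a cell $P_i\subset\Om$ we have $\mean{h}_{P_i}=\mu-2^{-d}S_d\,k\bigl(1-(a/\eps)^d\bigr)$. By \eqref{mu} and Lemma \ref{theta}(ii), $|\mean{h}_{P_i}|\le C\delta_\eps$ and $|h|\le C$. So \eqref{poincare} yields
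\[
\biggl|\int_{P_i}hF\biggr|\le C\|F-\mean{F}_{P_i}\|_{L^1(P_i)}+|\mean{h}_{P_i}|\,\|F\|_{L^1(P_i)}\le C\delta_\eps\|F\|_{W^{1,1}(P_i)}.
\]
Sum over these cells. The rest of $\Om$ lies in $\Sigma_{2\sqrt d\,\eps}$, and by Lemma \ref{standard}(ii) it contributes at most $C\eps\|F\|_{W^{1,1}(\Om)}$.
\end{proof}

\section{Comparison of the resolvents}\label{comparison}

\begin{proof}[Proof of Theorem \ref{mainth}]
Let $\|f\|,\|g\|\le1$, and put $u:=A_\eps^{-1}I_\eps f$ and $v:=A^{-1}g$. Extend $u$ to $\Om$ by Lemma \ref{standard}(i). By \eqref{energy} and \eqref{H2},
\begin{equation}\label{apriori}
\|u\|_{H^1(\Om)}+\|v\|_{H^2(\Om)}\le C .
\end{equation}
Write $\chi:=\chi_{\Om_\eps}$. In view of \eqref{sym}, it suffices to show that $|D|\le C\delta_\eps$, where
\[
D:=\int_\Om\bigl(J_\eps A_\eps^{-1}I_\eps f-A^{-1}f\bigr)g=\int_\Om(\chi\,gu-fv).
\]

Set $p:=1+\theta$ and $q:=\chi(1-\theta)$. Then $pu\in V(\Om)$ and $qv|_{\Om_\eps}\in V(\Om_\eps)$; in the Dirichlet case the latter holds because $\theta=1$ on $T$. Take $\psi=pu$ in \eqref{weakv} and $\phi=qv$ in \eqref{weaku}. Since $\theta=0$ on $\del\Om$ and $\nabla\theta=0$ in $T$, we obtain
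\begin{align*}
\int_\Om p\,gu&=\int_\Om p\,(\nabla u\cdot\nabla v+uv)+\int_\Om u\,\nabla\theta\cdot\nabla v+\beta\int_{\del\Om}uv+\mu\int_\Om(1+\theta)uv,\\
\int_\Om q\,fv&=\int_\Om q\,(\nabla u\cdot\nabla v+uv)-\int_\Om v\,\nabla\theta\cdot\nabla u+\beta\int_{\del\Om}uv+\beta\int_{\del T}(1-\theta)uv .
\end{align*}
Subtract the second line from the first. The integrals over $\del\Om$ cancel. By Lemma \ref{theta}(i) with $F=uv$, the two terms with $\nabla\theta$ and the integral over $\del T$ add up to $-dk\int_Ruv$. Therefore
\begin{equation}\label{identity}
D=\int_\Om h\,uv+\int_\Om\Bigl[(p-q)(\nabla u\cdot\nabla v+uv)+\mu\theta\,uv+(\chi-p)\,gu+(q-1)\,fv\Bigr].
\end{equation}
Each of $p-q$, $\theta$, $\chi-p$ and $q-1$ is bounded in modulus by $2\rho$. The Cauchy--Schwarz inequality gives
\[
|D|\le\biggl|\int_\Om h\,uv\biggr|+C\Bigl(\|\nabla u\|\,\|\rho\nabla v\|+\|u\|\,\|\rho v\|+\|g\|\,\|\rho u\|+\|f\|\,\|\rho v\|\Bigr).
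\]
By \eqref{apriori}, the functions $u$, $v$ and $\del_jv$ are bounded in $H^1(\Om)$, and $uv$ is bounded in $W^{1,1}(\Om)$. Lemma \ref{small} now shows that $|D|\le C\delta_\eps$.
\end{proof}

\section{Conclusion}\label{conclusion}

Norm-resolvent convergence has been reduced to the identity \eqref{identity} and two applications of the Poincar\'e inequality. The boundary condition on the holes determines the constant $k$ in \eqref{k}, and the strange term $\mu_\iota$ is the limit of the cell averages of $\chi_{\Om_\eps}\Delta\theta$. All estimates are local and are then summed, so unbounded domains need no separate argument. Periodicity of $\Om$ serves only to make the boundary charts uniform.

We do use the spherical shape of the holes, assumed in \cite{CDR}, to write $\theta$ explicitly. For other shapes and for non-periodic arrangements we refer to \cite{KPo,Bor1}. We have not examined whether the order $\eps$ is optimal in the Dirichlet case.

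\end{document}
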